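\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}
\newcommand{\R}{\mathbb R}
\newcommand{\cU}{\mathcal U}
\newcommand{\ep}{\epsilon}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Lemma]{Example}
\numberwithin{equation}{section}
\newcommand{\step}[1]{\smallskip\noindent{\bf Step #1.}}

\title[Lifting formal solutions along closed sets]{Lifting formal solutions of analytic equations along closed sets.\\ (Whitney extension theorem with nonlinear constraints)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
By Tougeron's theorem, every formal solution of a real analytic system at a point is the Taylor series of a smooth solution. This is the nonlinear form of Borel's lemma. We establish the nonlinear form of Whitney's extension theorem, where the point is replaced by an arbitrary compact set $Z\subset\R^n$.

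Every formal solution along $Z$ lifts to a $C^k$-solution near $Z$, for every finite $k$. No assumption is made on the singularities of the system, and any closed subanalytic constraint is allowed. This follows from a \L ojasiewicz inequality in the $C^k$-norm: a sufficiently smooth map that stays near a compact subanalytic set is $C^k$-close to a map into that set.

For $k=\infty$ and $n\ge3$ the lifting holds only if $Z$ is discrete. We also construct a polynomial equation on $\R^3$ that has $C^k$-solutions for every finite $k$, but no $C^\infty$-solution.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{}
Borel's lemma realizes any power series as the Taylor series of a smooth function. It has two classical extensions. Whitney \cite{Wh} replaced the point by a closed set $Z\subset\R^n$. Tougeron \cite[Th\'eor\`eme 1.2]{To}, following Artin \cite{Ar}, kept the point and imposed equations: any formal solution of an analytic system $F(x,y)=0$ is the Taylor series of a $C^\infty$-solution. One would like to have both extensions at once:
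\begin{equation}\label{question}
\begin{array}{l}
\text{Suppose a Whitney jet on $Z$ satisfies $F(x,y)=0$.}\\
\text{Is it the jet of a solution defined in a neighbourhood of $Z$?}
\end{array}
\end{equation}
This is the Artin--Tougeron approximation problem for $C^\infty$-rings. Belitskii, Boix and Kerner raise it for general filtrations, \cite[\S2.3]{BBK}, and note that it requires the surjectivity of the completion map. That surjectivity is the subject of \cite{BK}. For Whitney jets it always holds, and the question is what happens to the equations.

A positive answer is given in \cite[\S3]{BBK} for non-degenerate solutions, namely when every function flat on $Z$ is $\det(F'_y(F'_y)^T)$ times a flat function. This assumption leads to the implicit function theorem. It excludes, for example, all the systems whose Jacobian has non-maximal rank along the solution. There is a rich theory for linear equations, \cite{Ma,FL,BCM,BC}, and for convex constraints, \cite{FIL}, where local solutions can be patched by partitions of unity. For the approximation of maps into singular sets see \cite{CF} and its references. There the results for general targets concern the $C^0$-topology. We know of no earlier answer to \eqref{question} for general analytic systems, even when $Z$ is a segment.

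\medskip
The answer depends on whether the required smoothness is finite.
\begin{itemize}
\item {\em For $C^k$, $k<\infty$, the answer is always positive} (theorem \ref{Thm.Whitney}, corollary \ref{Cor.analytic}). Here $Z$ is any compact set, $n$ is arbitrary, and the equations can be replaced by any closed subanalytic constraint. Only a finite jet is used, and its order does not depend on $Z$.
\item {\em Approximate solutions are $C^k$-close to exact ones} (theorem \ref{Thm.main}). In the simplest case the statement is as follows. Let $X\subset\R^p$ be compact and subanalytic. For each $k$ there is $N$ such that, if $y:\R^n\to\R^p$ is bounded in $C^N$ and $\ep=\sup\dist(y,X)$ is small, then
\[
\|\tilde y-y\|_{C^k}\le \ep^{1/N}\quad\text{for some $C^k$-map }\tilde y:\R^n\to X .
\]
For power series the corresponding statement is the strong approximation theorem, \cite{Wa}. See \cite{Te} for its reading as a \L ojasiewicz inequality.
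\item {\em For $C^\infty$ and $n\ge3$ the answer is positive for all $F$ if and only if $Z$ is discrete or is the whole domain} (theorem \ref{Thm.smooth}). One polynomial system gives counterexamples for all the other closed sets, including lines and hyperplanes.
\item {\em Solvability in every $C^k$ does not imply solvability in $C^\infty$}, even for a polynomial equation near a segment in $\R^3$, with no jets prescribed (theorem \ref{Thm.gap}). Near a point this implication holds, by \cite{Wa} and \cite{Ar}.
\end{itemize}
We do not settle the $C^\infty$-case for $n\le2$, and the proof gives no explicit bound on $N$.

\subsection{The structure of the paper}
\begin{enumerate}[\S 1]\setcounter{enumi}{1}
\item fixes the conventions and gives two parametrization lemmas, which are used in \S4.
\item treats the $C^\infty$-case. The obstruction is a system in two variables whose space of formal solutions has infinitely many path components. We build it from the multiplication maps of an elliptic curve. The idea of using these maps to single out the integers is due to Denef, \cite{De}.
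\item proves the $C^k$-\L ojasiewicz inequality. It is independent of \S3.
\item deduces the extension theorem, and gives consequences for general filtrations and for the inversion of the Taylor map.
\item uses the system of \S3 to separate $C^\infty$ from all the $C^k$.
\end{enumerate}

\section{Preparations}
\subsection{Notations and conventions}\label{Sec.notation}
\begin{enumerate}[\bf i.]
\item We put $\dist(\cdot,\varnothing)=1$. For a continuous function on a convex open set, $\|f\|_L$ is the $W^{L,\infty}$-norm. If it is finite then $f$ is $C^{L-1}$ up to the boundary.
\item A {\em formal solution along $Z$} is a smooth map $y$, taken modulo maps flat on $Z$, such that $F(x,y(x))$ is flat on $Z$. It {\em lifts to $C^k$} if there is a $C^k$-solution near $Z$ with the same $k$-jet as $y$ at each point of $Z$.
\item For a compact set $W\subset\R^p$ fix a large closed ball $B\supset W$, and put
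\[
W^\sharp=(W\times[0,1])\cup(B\times[-1,0]).
\]
Thus $(y,\chi)\in W^\sharp$ imposes $y\in W$ only where $\chi>0$.
\item {\em Definable} means globally subanalytic. We use definable choice, analytic cell decomposition, and Puiseux expansions, whose leading exponents take finitely many values in a definable family. We also use the following facts. See \cite{vdD,DM} for the first three, and \cite{PW,BN} for the last.
\begin{itemize}
\item[(\L1)] If $f,g$ are continuous and definable on a compact set, and $f^{-1}(0)\subseteq g^{-1}(0)$, then $|g|^a\le C|f|$ for some $a,C$.
\item[(\L2)] A locally bounded definable function on a bounded, locally closed set $W$ is bounded by $C\dist(\cdot,\overline W\setminus W)^{-a}$, for some $a,C$.
\item[(FC)] If $g(t,w)$ is definable, $t\in\R$, and each $g(t,\cdot)$ is continuous, then $g$ is continuous off finitely many values of $t$.
\item[(YG)] Let $I=(0,1)$ and let $\gamma:I\to\R^p$ be bounded and definable. For any $L$ the interval $I$ is covered by the images of finitely many definable maps $\phi:I\to I$ with $\|\gamma\circ\phi\|_{C^L}\le C$. Each $\phi$ is constant or an analytic embedding. This holds uniformly in bounded definable families.
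\end{itemize}
\end{enumerate}

\subsection{Tame and negligible functions}\label{Sec.gauge}
To avoid tracking exponents we work in \S4 with sequences, indexed by $\nu\to\infty$, and suppress the index. {\em Every assertion about sequences is meant for large $\nu$.} The threshold may depend on the constants named in the assertion, but not on the point $x$. The definable sets and families do not depend on $\nu$.

A {\em gauge} is a sequence of $1$-Lipschitz functions $\rho\ge0$ on $\R^n$ with $\sup\rho\to0$. Put $\Omega=\{\rho>0\}$. For a sequence of functions $f$ on $\Omega$ consider the condition
\[
f\in C^L(\Omega),\qquad |D^jf|\le\rho^{-a}\quad(0\le j\le L).
\]
We call $f$ {\em tame} if for each $L$ this holds with some $a$. We call $f$ {\em slow} if it holds for all $L$ and all $a>0$, and {\em negligible} if it holds for all $L$ and all $a<0$. For functions of $(x,u)\in\Omega\times\{|u|<\kappa\}$ we include the derivatives in $u$. A {\em correction} of $f$ is a function $f'$ with $f'-f$ negligible. We write $e=O(\rho^\infty)$ if $|e|\le\rho^M$ for every $M$.

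\begin{enumerate}[\bf i.]
\item (Diagonalization.) Suppose that for each $K$ some sequence has a property $P_K$, and $P_{K+1}$ implies $P_K$. Taking $K=K(\nu)\to\infty$ slowly gives one sequence with all these properties.
\item Let $\sigma\le\rho$ be gauges. A $\rho$-tame function is $\sigma$-tame. A $\sigma$-negligible function, extended by zero, is $\rho$-negligible, because $\sigma\le\dist(\cdot,\sigma^{-1}(0))$.
\item Replace $\rho$ by $\rho^b$, where $b=b(\nu)\to\infty$ slowly. Then tame functions become slow, and a given bound $O(\rho^\infty)$ persists. Any bound $f\ge\rho^a$ turns into $f\ge\rho^\ep$ for every $\ep>0$.
\item If $f\ge0$ is locally Lipschitz on $\Omega$ and $|\nabla f|\le\rho^{-a}$, then $\rho^{a+2}\min(f,1)$ is a gauge.
\item Cover $\Omega$ by Whitney cubes: the maximal closed dyadic cubes $Q$ of side $\ell_Q\le\inf_Q\rho/(100n)$. Here $\ell_Q$ is comparable to $\rho$ on $10Q$. Let $Q^*$ be the interior of $1.1Q$. Up to translation and scaling, the cubes whose enlargements meet $Q^*$ form finitely many patterns. Colour the cubes with $J=J(n)$ colours, so that the $Q^*$ of one colour have disjoint closures. Take the standard partition of unity, $\operatorname{supp}\varphi_Q\subset Q^*$. The function $\lambda=\sum\ell_Q\varphi_Q$ is tame and comparable to $\rho$. If only $C^L$-smoothness is needed, we take the $\varphi_Q$ semialgebraic, of finitely many shapes up to translation and scaling.
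\end{enumerate}

\subsection{Parametrization of definable families of functions}
The proof of the next lemma adapts the argument of Pila and Wilkie for the Yomdin--Gromov lemma, \cite{PW}, see also \cite{BN}.

\begin{Lemma}\label{Lem.param}
Let $F(z,w)$ be definable on $T\times I^l$, where $T\subset\R^e$, and suppose $\|F(z,\cdot)\|_L\le1$ for all $z$. Then $T$ is covered by the images of finitely many definable maps $\Phi:I^e\to T$ such that $\|F(\Phi(\zeta),w)\|_L\le C$, as a function of $(\zeta,w)$. The first component of $\Phi$ depends only on $\zeta_1$, and is constant or an embedding. This holds uniformly in definable families.
\end{Lemma}
\begin{proof}
It is enough to treat $T=I$, uniformly in families. For the general case one reparametrizes $z_e$, with the other $z_i$ as parameters, adjoins $\zeta_e$ to the variables $w$, and repeats. Finitely many values of $t\in I$ can always be discarded, as constant maps cover them.

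Suppose the distributional derivatives $\partial_t^j\partial_w^\beta F$ are bounded for $j\le i$, $j+|\beta|\le L$. This holds for $i=0$. We achieve it for $i+1\le L$. Let $O$ be a dense open definable set on which $F$ is analytic, and let $g=(\partial_t^i\partial_w^\beta F)_{|\beta|<L-i}$ on $O$. For almost every $t$ the fibre $O_t$ is dense and $g(t,\cdot)$ extends to a $C$-Lipschitz function. By definability this holds for all but finitely many $t$. By (FC) we can assume that the extended $g$ is continuous.

Put $\mu(t)=\sup_{O_t}|\partial_tg|$. For $\Lambda>0$ choose a definable curve $w(t)\in O_t$ on which $|\partial_tg|\ge\frac12\min(\mu,\Lambda)$. Put $\gamma(t)=(t,w(t),g(t,w(t)))$. The chain rule gives $\min(\mu,\Lambda)\le C|\gamma'|$. The lengths of these curves are bounded independently of $\Lambda$, as they form a bounded definable family. Hence $\mu$ is finite off a finite set, and we can take $\Lambda=\infty$.

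Apply (YG) to $\gamma$. Then $\phi$ is bounded in $C^L$ and $|\phi'|\,\mu(\phi)\le C$. The function $g(\phi(t),w)$ is continuous and definable, with bounded gradient on a dense open set. So it is $C$-Lipschitz. By the chain rule the same holds for $\partial_t^i\partial_w^\beta[F(\phi(t),w)]$, $|\beta|<L-i$.
\end{proof}

\begin{Lemma}\label{Lem.deform}
Let $T\subset\R^m\times I\times\R^e$ be definable, with bounded projection to $\R^m$. Let $F(c,h,z;w)$ be definable on $T\times I^l$, with $\|F(c,h,z;\cdot)\|_L\le1$. There are a closed, nowhere dense definable set $\Sigma\subset\R^m$ and positive integers $a,b$ with the following property.

Let $(c_0,\tau_0^b,z_0)\in T$, where $0<\tau_0<\delta:=\min(\frac12,\dist(c_0,\Sigma))^a$. Then there is a function $G(c,\tau,w)$, on $\{|c-c_0|<\delta\}\times(0,\delta)\times I^l$, such that
\begin{itemize}
\item $\|G\|_L\le1/\delta$ and $G(c_0,\tau_0,\cdot)=F(c_0,\tau_0^b,z_0;\cdot)$;
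\item each $G(c,\tau,\cdot)$ equals $F(c,\tau^b,z;\cdot)$ for some $z$ with $(c,\tau^b,z)\in T$.
\end{itemize}
All these functions $G$ belong to one definable family.
\end{Lemma}
\begin{proof}
Apply lemma \ref{Lem.param} to the variables $(h,z)$, with $c$ as a parameter. We get finitely many charts $(h,z)=\Phi_c(t,\zeta)$, with $h=\phi_c(t)$. Each is defined for $c$ in a definable set. Split these sets so that, for each chart, either $\inf\phi_c>0$ for all $c$, or $\phi_c$ increases from $0$ for all $c$. In the first case $\inf\phi_c$ is continuous off a nowhere dense set. By (\L2), for suitable $\Sigma$ and $a$, such a chart misses our point.

In the second case substitute $t=\phi_c^{-1}(\tau^b)$. By Puiseux expansion this function is bounded in $C^L$ near $\tau=0$, for a large $b$ independent of $c$. We get functions $G_c(\tau,\zeta,w)$ of norm at most $1/\eta(c)$ on $0<\tau<\eta(c)$, where $0<\eta\le1$ is definable. Apply lemma \ref{Lem.param} to $\eta(c)G_c(\eta(c)\tau,\zeta,w)$, now in the variables $c$, and compose the resulting charts with definable right inverses. Off a closed, nowhere dense set $\Sigma$ the domains of these inverses are open, and the inverses and $\eta$ are analytic. So $G_c(\tau,\zeta,w)$ is of class $W^{L,\infty}$ in all the variables, locally in $c\notin\Sigma$. The required bounds follow from (\L2). Finally, fix $\zeta$ at the value that corresponds to the given point.
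\end{proof}

\section{The necessary and sufficient condition for $C^\infty$-lifting}
\begin{Theorem}\label{Thm.smooth}
For each $n\ge3$ there is a polynomial system $F_n(y)=0$, with integer coefficients, such that for any closed subset $Z$ of a connected open set $\cU\subseteq\R^n$ the following are equivalent.
\begin{enumerate}[1.]
\item Every formal solution along $Z$, of every analytic system, lifts to $C^\infty$.
\item Every formal solution of $F_n(y)=0$ along $Z$ lifts to $C^\infty$.
\item $Z$ is discrete or $Z=\cU$.
\end{enumerate}
\end{Theorem}
The implication $3\Rightarrow1$ is Tougeron's theorem, and $1\Rightarrow2$ is trivial. For $2\Rightarrow3$ we first construct a system whose formal solutions have discrete invariants.

\subsection{A rigid system}
Take the linear forms $l_1=\xi_1$, $l_2=\xi_2$, $l_3=\xi_1-\xi_2$, $l_4=\xi_1+\xi_2$. For $C=(C_1,\dots,C_4)$ consider the equations
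\begin{equation}\label{Eq.quadrics}
l_i(\xi)\,C_i^2=l_i(\xi_1C_1^2,\ \xi_2C_2^2),\qquad i=3,4.
\end{equation}
We use them over $\R[[x_1,x_2]]$, with $\xi=(x_1^e,x_2)$, where $e=1$ or $2$. The grading is $\deg x_1=1$, $\deg x_2=e$. The {\em initial form} $c$ of $C\ne0$ is the lowest non-zero homogeneous part of this vector. Call a solution $C$ {\em primitive} if $\xi_1c_1^2$ and $\xi_2c_2^2$ are coprime. Then the four polynomials $l_i(\xi)c_i^2$ are pairwise coprime.

\begin{Lemma}\label{Lem.linear}
Let $c$ be a primitive homogeneous solution of degree $D$. Let $H$ be a homogeneous solution, of degree $j\le D+1$, of the linearization of \eqref{Eq.quadrics} at $c$. Then $H=\mu c$ for a polynomial $\mu$.
\end{Lemma}
\begin{proof}
Let $\Delta$ be the determinant of the vectors $(\xi_1c_1^2,\xi_2c_2^2)$ and $(\xi_1c_1H_1,\xi_2c_2H_2)$. Compute it in the coordinates $l_i,l_k$. Up to a non-zero constant it equals $l_il_kc_ic_k(c_iH_k-c_kH_i)$, for any $i\neq k$. So $\Delta$ is divisible by $\prod l_ic_i$, which has degree $4e+4D$. But $\Delta$ has degree $2e+3D+j$. Hence $\Delta=0$ and $H$ is proportional to $c$. The factor is a polynomial, as $c_1,c_2$ are coprime.
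\end{proof}

Equations \eqref{Eq.quadrics} still allow one to scale $C$ to zero. To prevent this we couple the two gradings. Let $\mathcal L$ be the system in the unknowns $C,C',w_1,w_2$ that consists of \eqref{Eq.quadrics} for $C$ with $e=1$, of \eqref{Eq.quadrics} for $C'$ with $e=2$, and of
\begin{equation}\label{Eq.lock}
C_2-C_2'=x_1w_1,\qquad C_1^2-C_1'=x_2w_2 .
\end{equation}
A solution of $\mathcal L$ is primitive if both $C$ and $C'$ are.

\begin{Lemma}\label{Lem.rigid}
Take a path of formal solutions of $\mathcal L$, with each coefficient continuous. If one member is primitive, then all the members have the same initial forms $c,c'$.
\end{Lemma}
\begin{proof}
Having the initial forms $c,c'$ is a closed condition. We show that it is open. Write \eqref{Eq.quadrics} as $\beta(C,C)=0$, with $\beta$ symmetric and bilinear. Let $C$ have the initial form $c$, of degree $D$. Let $C+H$ be a nearby solution, and split $H=H^-+H^+$ into the degrees $<D$ and $\ge D$. In the degrees below $e+2D$ we have
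\[
2\beta(C,H^-)+\beta(H^-,H^-+2H^+)=0.
\]
This involves finitely many coefficients. The first term is an injective linear function of $H^-$, by lemma \ref{Lem.linear} applied to the initial form of $H^-$. The second is $O(|H^-||H|)$. So $H^-=0$ when $H$ is small.

The initial form of $C+H$ is now $\alpha(c+H_0)$, where $\alpha$ is near $1$ and $H_0$ is small, in a fixed complement of $\R c$. From $2\beta(c,H_0)+\beta(H_0,H_0)=0$ and lemma \ref{Lem.linear} we get $H_0=0$. Thus a nearby solution of $\mathcal L$ has the initial forms $\alpha c$ and $\alpha'c'$.

By coprimality, $c_2,c_2'$ are non-zero on the line $x_1=0$, and $c_1,c'_1$ are non-zero on $x_2=0$. Restrict \eqref{Eq.lock} to these lines and compare the leading terms. We get $\alpha=\alpha'$ and $\alpha^2=\alpha'$. Hence $\alpha=\alpha'=1$.
\end{proof}

Let $\mathcal L^+$ be $\mathcal L$ together with the unknowns $u,w_3,w_4$ and the equations
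\begin{equation}\label{Eq.u}
C_2^2-uC_1^2=x_1w_3,\qquad C_1^2-uC_2^2=x_2w_4 .
\end{equation}

\begin{Lemma}\label{Lem.integers}
For each odd $m\ge3$ there is a primitive homogeneous solution $c=c^{(m)}(\xi)$ of \eqref{Eq.quadrics}, of degree $D=\frac{m^2-1}2$ in $\xi$, with $c_1(1,0)=1$, such that:
\begin{enumerate}[1.]
\item If in a formal solution of $\mathcal L^+$ the initial form of $C$ is $c(x_1,x_2)$, then $u\equiv m^{-2}$ modulo $(x_1,x_2)^2$.
\item For $j\le D-2$ the system $\mathcal L^+$ has a smooth solution on $\R^2$, of $C^j$-norm at most $1$, with $u=m^{-2}$, and with $C=c(x_1,x_2)$, $C'=c(x_1^2,x_2)$ near the origin.
\end{enumerate}
\end{Lemma}
\begin{proof}
Take the Weierstrass function with $(\wp')^2=4\wp^3-4\wp$. Then $\wp(mz)=f(\wp(z))$, for a real rational function $f$ of degree $m^2$. Write $f(\xi_1/\xi_2)=A/B$, with coprime real forms and $A(1,0)=1$. Multiplication by $m$ is unramified and fixes the $2$-torsion points. These are the ramification points of $\wp$, and they lie over $0,\infty,\pm1$. Hence $f$ fixes $0,\infty,\pm1$, with multiplier $m^2$, and all the other preimages of these four points are double. So $l_i(A,B)=\pm l_i(\xi)c_i^2$, for real forms $c_i$. Evaluation near $\xi=(1,0)$ shows that all the signs are $+$. The multipliers give
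\[
c_1(0,1)^2=m^2c_2(0,1)^2,\qquad c_2(1,0)^2=m^2c_1(1,0)^2=m^2 .
\]

1. By lemma \ref{Lem.linear}, $C=(1+\mu)c$ up to terms of degree $D+2$, with $\mu$ linear. By \eqref{Eq.u}, $u-m^{-2}$ vanishes to the second order on both axes.

2. Let $\theta$ be a bump function on $\R$, equal to $1$ near $0$, and put $\theta_i=\theta(x_i/r)$. Take
\[
C=\theta_1\theta_2\,c(x_1,x_2),\qquad C'=\theta_1^2\theta_2\,c(x_1^2,x_2).
\]
The left sides of \eqref{Eq.lock} and \eqref{Eq.u} vanish on the corresponding axes. This defines smooth $w_i$. As $r\to0$, the functions $C,C'$ tend to zero in $C^{j+1}$. So the $w_i$ tend to zero in $C^j$.
\end{proof}

\subsection{Proof of theorem \ref{Thm.smooth}}\label{Sec.counter}\

\step1 (The system.) Take the unknowns $s=(s_1,\dots,s_n)$, $\ep$, $h$, $P_1,\dots,P_{n+2}$, and $2n+4$ copies of the unknowns of $\mathcal L^+$. Denote the copies of $u$ by $u_1,\dots,u_{2n+4}$. Impose $\mathcal L^+$ on each copy, with $(x_1,x_2)$ replaced by $\phi=(s_1-P_1,s_2-P_2)$. Impose also $P_iu_{2i}=u_{2i-1}$ for all $i$, and
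\begin{equation}\label{Eq.pole}
\Big(\sum_{i=1}^n(s_i-P_i)^2\Big)\cdot(\ep+P_{n+1}-h^2)=P_{n+2}.
\end{equation}
Let $V$ denote all the unknowns except $s,\ep$. Substitute $V=W/\ep$, and multiply the equations by a power of $\ep$ higher than their degrees. This is the system $F_n(y)=0$, for $y=(s,\ep,W)$. It holds wherever $\ep=0$.

\step2 (The formal solution.) Suppose $Z$ is neither discrete nor $\cU$. As $\cU$ is connected, $Z$ has a boundary point $z_0$ that is not isolated in $Z$. Translate it to $(1,\dots,1)$. Each small punctured ball at $z_0$ is connected, so it contains a boundary point of $Z$. Near that point, pass from $Z$ to its complement along short coordinate segments. One of these has one end in $Z$ and the other outside.

Pass to a subsequence and renumber the coordinates. We get $z_j\in Z$ and $z_j'\notin Z$, both tending to $z_0$, with $z_j'-z_j$ parallel to the third axis. Put $\delta_j=|z_j'-z_j|$. We can assume that the closed balls $B(z_j,8\delta_j)$ are disjoint and miss $z_0$. Outside these balls put $y=(x,0,0)$.

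Fix $j$ and write $\delta=\delta_j$. Take bump functions $\chi_1,\chi_2\ge0$. The first is supported in $B(z_j,7\delta)$ and equals $1$ on $B(z_j,6\delta)$. The second is supported in $B(z_j,5\delta)$ and equals $1$ on $B(z_j,4\delta)$. Take a closed ball $B_j'$ around $z_j'$ that misses $Z$. Take a smooth function $0<\psi\le|x-z_j'|^{-2}$, with equality outside $B'_j$. Fix $0<\kappa<1$ with $8\kappa\delta^2\max\psi<1$.

Let $\eta>0$ be small. The ratios of large odd squares are dense in $(0,\infty)$. So we can choose constants $u_i=m_i^{-2}$, with large odd $m_i$, such that $p=(P_1,\dots,P_n)$, $\gamma=P_{n+1}$, $\gamma'=P_{n+2}$ satisfy
\[
|p-z_j'|<\eta,\qquad \tfrac12\kappa\eta<\gamma<\kappa\eta,\qquad 2\delta^2<\gamma'/\gamma<4\delta^2 .
\]
Put
\[
s=x+(p-z_j')\chi_1,\qquad \ep=\eta\chi_2,\qquad h=\sqrt{\ep+\gamma-\gamma'\psi}.
\]
The radicand is at least $\eta/2$ on $B(z_j,4\delta)$, and at least $\gamma/2$ elsewhere. For the copies of $\mathcal L^+$ take the solutions of lemma \ref{Lem.integers}.2, composed with $\phi$. Put $W=\ep V$. Then $F_n(y)=0$ on $B(z_j,8\delta)\setminus B_j'$.

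On $B(z_j,6\delta)$ the $C^j$-norm of $V$ is bounded independently of $\eta$. Choose $\eta=\eta_j$ so that $y-(x,0,0)$ has $C^j$-norm below $2^{-j}$ on $B(z_j,8\delta)$. Then $y$ is smooth on $\cU$, and $y-(x,0,0)$ is flat at $z_0$. As $F_n(y)$ vanishes near $Z\setminus\{z_0\}$, it is flat on $Z$.

\step3 (There is no lifting.) Suppose a smooth solution near $z_0$ has the same jets as $y$ on $Z$. From now on $s,\ep,W$ denote its components, and $V=W/\ep$ where $\ep\ne0$. Then $s$ is a coordinate system near $z_0$. For large $j$ the segment $\Gamma$ from $s(z_j)$ to $p$ lies in this chart. It has length $\delta$ and is parallel to the $s_3$-axis.

Call a point $\zeta\in\Gamma$ {\em marked} if $\ep(\zeta)>0$ and the following holds on the $(s_1,s_2)$-plane through $\zeta$.
\begin{itemize}
\item Each $u_i-m_i^{-2}$ vanishes to the second order at $\zeta$. Hence $\phi$ is a coordinate system on this plane, centred at $\zeta$.
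\item In these coordinates, $C$ and $C'$ of the $i$'th copy have the initial forms $c^{(m_i)}(\phi_1,\phi_2)$ and $c^{(m_i)}(\phi_1^2,\phi_2)$.
\end{itemize}
The point $s(z_j)$ is marked. At a marked point equation \eqref{Eq.pole} reads $|\zeta-p|^2(\ep+\gamma-h^2)=\gamma'$. Thus $p$ is not marked, and $\ep\ge\gamma'/\delta^2-\gamma>\gamma$ at each marked point. So $V$ is smooth near any limit of marked points, and the set of marked points is closed.

This set is also open. Near a marked point, the equations $\phi=0$ and $s_i=p_i$ ($i\ge4$) define a smooth curve, parametrized by $s_3$. Expand in $\phi$, on the $(s_1,s_2)$-planes through the points of this curve. This gives paths of formal solutions of $\mathcal L^+$. By lemma \ref{Lem.rigid} the initial forms are constant. By lemma \ref{Lem.integers}.1, $u_i\equiv m_i^{-2}$ modulo $(\phi)^2$. Hence $s_1=p_1$ and $s_2=p_2$ on the curve. So the curve locally contains $\Gamma$, and its points on $\Gamma$ are marked.

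Therefore all of $\Gamma$ is marked, including $p$. This contradiction proves $2\Rightarrow3$. \qed

\section{The \L ojasiewicz inequality in the $C^k$-norm}
\begin{Theorem}\label{Thm.main}
Let $X\subset\R^p$ be a compact subanalytic set. For any $n,k$ there is $N$ with the following property. Let $\rho:\R^n\to[0,\frac1N]$ be $1$-Lipschitz, put $\Omega=\{\rho>0\}$, and suppose $y\in C^N(\Omega,\R^p)$ satisfies
\[
|D^jy|\le\rho^{-1}\quad(1\le j\le N),\qquad \dist(y,X)\le\rho^N .
\]
Then there is a $C^k$-map $\tilde y:\Omega\to X$ with $|D^j(\tilde y-y)|\le\rho^k$ for $0\le j\le k$.
\end{Theorem}
In the language of \S\ref{Sec.gauge} the theorem is equivalent to:
\begin{equation}\tag{$E_n$}
\begin{array}{l}
\text{if $X$ is compact and definable, $y$ is tame and $\dist(y,X)=O(\rho^\infty)$,}\\
\text{then $y$ has a correction with values in $X$.}
\end{array}
\end{equation}
Indeed, counterexamples for $N=\nu\to\infty$ would contradict $(E_n)$. Conversely, apply the theorem to powers of $\rho$ and diagonalize.

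We argue by induction on $n$. The statement $(E_0)$ is trivial, and {\em we assume $(E_{n-1})$ throughout this section}. The main task is to make the error vanish to high order where $y$ meets a generic point of a stratum of $X$. Straighten the stratum to $\{v=0\}$, in coordinates $(s,v)\in\R^m\times\R^q$. There are three stages.
\begin{itemize}
\item In \S\ref{Sec.cutoff} we bound the error by high powers of a finite jet of $v$. Where this jet is very small, we deform $v$ to zero.
\item In \S\ref{Sec.hyper} and \S\ref{Sec.descent} we lower the order of this jet to zero, by solving on hypersurfaces. This plays the role of the Weierstrass division in Artin's induction.
\item In \S\ref{Sec.end} we conclude by induction on the dimension of the stratum.
\end{itemize}

\subsection{A nonlinear cutoff}\label{Sec.cutoff}
Cutoff functions do not respect lower bounds on derivatives. So we record the jet of $v$ in an auxiliary variable $u\in(-1,1)^n$, on which the cutoffs do not depend. For a map $Y(x,u)=(S,V)$ to $\R^m\times\R^q$, and a fixed $d$, put
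\[
\omega_Y(x)=\sum_{|\alpha|\le d}\ \sum_{i=1}^q|\partial_u^\alpha V_i(x,0)| .
\]

\begin{Proposition}\label{Prop.cutoff}
Let $X\subset\R^m\times\R^q$ be compact and definable, let $K\ge1$ and $d=8K+4$. There are closed, nowhere dense definable sets $\Sigma_M\subset\R^m$, $M\ge K$, with the following property. Suppose $y=(s,v)$ is slow, $\dist(y,X)=O(\rho^\infty)$, and $\dist(s,\Sigma_M)\ge\rho^\ep$ for all $M$ and $\ep>0$. Then there is a tame map $Y(x,u)$ with $|D^j(Y(x,0)-y)|\le\rho^K$ for $j\le K$, and
\begin{equation}\label{Eq.jetbound}
\dist(Y(x,u),X)\le\min(\rho,\omega_Y)(x)^M\quad\text{for every }M.
\end{equation}
\end{Proposition}
\begin{proof}
Fix $M\ge K$ and put $L=M+J$. We use the cubes and the semialgebraic $C^L$-partition of unity of \S\ref{Sec.gauge}.v. On $Q^*\times(-1,1)^n$ we always rescale to the unit cube, and $\|\cdot\|_{Q,i}$ denotes the $C^{L-i}$-norm after this rescaling.

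\step1 (Passage to definable families.) Let $T_Q$ be the Taylor polynomial of $y$ at the centre $x_Q$, of degree $N_1=dM+L+1$. Put
\[
Y^0(x,u)=\sum_Q\varphi_Q(x)\,T_Q(x+\lambda(x)u).
\]
Then $\|Y^0-y(x+\lambda u)\|_{Q,0}=O(\rho^{N_1})$. In particular $\dist(Y^0,X)\le\ell_Q^{dM}$ on $Q^*$. Put $c_Q=S^0(x_Q,0)$.

Call $Q$ {\em small} if $\omega_{Y^0}\le\ell_Q^d$ at some point of $Q$. At that point $\rho^j|D^jv|=O(\rho^d)$ for $j\le d$. For $j>d$ this bound holds everywhere, as $v$ is slow. Taylor's formula gives $\|v\|_{Q,0}+\|V^0\|_{Q,0}=O(\rho^d)$ for small $Q$.

Fix $\frac12=\theta_0>\theta_1>\dots>\theta_J=\frac14$. We construct maps $Y^i=(S^i,V^i)$ of class $C^{L-i}$, for $i\le J$, such that:
\begin{enumerate}[(a)]
\item The rescaled restrictions of $Y^i$ to all the $Q^*\times(-1,1)^n$ belong to one definable family $\{Y_z\}$, which depends only on $X,n,K,M,i$.
\item $S^i(x,0)=S^0(x,0)$, and $Y^i=Y^0$ outside the sets $Q^*$ with $Q$ small.
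\item For each small $Q$, with $h=\ell_Q^{\theta_i}$, we have on $Q^*$:
\[
\|S^i-c_Q\|_{Q,i}\le h,\qquad \|V^i\|_{Q,i}\le h^d,\qquad \dist(Y^i,X)\le h^M.
\]
\item $\dist(Y^i(x,u),X)\le\omega_{Y^i}(x)^M$ for all $u$, if $x$ lies in a cube that is not small or has colour $\le i$.
\end{enumerate}
By the estimates above, $Y^0$ has these properties.

\step2 (The next colour.) Let $Q$ be small, of colour $i+1$. Let $E$ be the part of $Q^*$ covered by the cubes named in (d). After rescaling there are finitely many possible sets $E$. For each of them let $T$ be the set of $(c,h,z)$, $0<h<1$, such that $Y_z=(S_z,V_z)$ is $C^{L-i}$ and
\begin{itemize}
\item $Y_z$ satisfies the three inequalities of (c), with $c$ in place of $c_Q$;
\item $\dist(Y_z(x,u),X)\le\omega_{Y_z}(x)^M$ for $x\in E$ and all $u$.
\end{itemize}
This set is definable. Apply lemma \ref{Lem.deform} to $F=\big((S_z-c)/h,\ V_z/h^d\big)$. We define $\Sigma_M$ as the union of the resulting sets $\Sigma$, over all $i$ and $E$.

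Our map $Y^i$ gives a point $(c_Q,h,z_0)\in T$, where $h=\tau_0^b=\ell_Q^{\theta_i}$. The number $\delta$ of the lemma is at least $\rho^\ep$, for every $\ep>0$. So $\tau_0<\delta$, and we get $G=(G_1,G_2)$. Fix a semialgebraic $C^L$-function $0\le\chi\le1$ on the rescaled $Q^*$, equal to $0$ on $Q$ and to $1$ near $\partial Q^*$. Put $\tau(x)=\tau_0\chi(x)$. Define $c(x)$ by
\[
c+\tau(x)^b\,G_1(c,\tau(x),x,0)=S^i(x,0).
\]
As $h/\delta\to0$, the contraction principle gives a unique solution in $|c-c_Q|<\delta$. By implicit differentiation, $\|c-c_Q\|_{Q,i+1}\le h\rho^{-\ep}$ for every $\ep>0$. On $Q^*$ put
\[
Y^{i+1}(x,u)=\big(c+\tau^bG_1(c,\tau,x,u),\ \tau^{bd}G_2(c,\tau,x,u)\big),\qquad c=c(x),\ \tau=\tau(x).
\]
Near $\partial Q^*$ we have $\tau=\tau_0$ and $c=c_Q$, so $Y^{i+1}=Y^i$ there. Do this for all the small cubes of colour $i+1$, and put $Y^{i+1}=Y^i$ elsewhere.

Properties (a) and (b) hold by construction. Fix $x\in Q^*$. If $\tau(x)>0$, then $Y^{i+1}(x,\cdot)=Y_z(x,\cdot)$ for some $z$ with $(c(x),\tau(x)^b,z)\in T$. So its distance to $X$ is at most $\tau(x)^{bM}\le h^M$, and (d) holds if $x\in E$. If $\tau(x)=0$, then $Y^{i+1}(x,u)=(c(x),0)$. This point lies in $X$, as one sees by letting $\tau\to0$ with $c$ fixed. Hence (d) holds on $E\cup Q$. Finally,
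\[
\|S^{i+1}-c_Q\|_{Q,i+1}\le h\rho^{-\ep},\qquad \|V^{i+1}\|_{Q,i+1}\le h^d\rho^{-\ep}.
\]
Neighbouring cubes have comparable sides, and $|c_Q-c_{Q'}|\le\rho^{1-\ep}$ for them. Since $\theta_{i+1}<\theta_i$, property (c) follows for all the small cubes.

\step3 Put $Y=Y^J$. By (b), (c) and Step 1, the derivatives of $Y(x,0)-y$ of order $j\le K$ are $O(\rho^{d/4-j})=O(\rho^{K+1})$. By (b), (c), (d), we have $\dist(Y,X)\le\min(\rho,\omega_Y)^{M/4}$. Also $|D^jY|\le\rho^{-j-1}$ for $j\le M$. The last exponent does not depend on $M$, and neither does $d$. So diagonalization in $M$ gives the required tame map.
\end{proof}

\subsection{Solving along a hypersurface}\label{Sec.hyper}
\begin{Lemma}\label{Lem.hyper}
Let $X$ be compact and definable, let $y$ be tame and $\dist(y,X)=O(\rho^\infty)$. Suppose a component $g$ of $y$ satisfies $|g|+|\nabla g|\ge\rho^a$, for some $a$. Then $y$ has a correction $y'$, with the corresponding component $g'$, such that $\dist(y',X)\le|g'|^K$ for every $K$.
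\end{Lemma}
\begin{proof}
By \S\ref{Sec.gauge}.iii we can assume that $y$ is slow and $|g|+|\nabla g|\ge\rho^\ep$ for every $\ep>0$. Put $H=\{g=0\}\subset\Omega$. If $2Q$ meets $H$, then $\nabla g$ varies by at most $\rho^{1-\ep}$ on $10Q$. So $H$ is there a graph over a hyperplane, with slope tending to zero and slow derivatives. These charts define tame and negligible functions on $H$.

\step1 {\em Let $W$ be compact and definable. A tame map $f$ on $H$ with $\dist(f,W)=O(\rho^\infty)$ has a correction with values in $W$.}

For $n=1$ the set $H$ is discrete, and we take nearest points. Let $n>1$. Let $A_i^j$ be the part of $H$ covered by the cubes $(1+\frac1{20(j+1)})Q$, with $Q$ of colour $\le i$. Suppose $f(A_i^i)\subset W$. This is vacuous for $i=0$. Take a tame function $\chi:H\to[-1,1]$, equal to $1$ on $A_{i+1}^{i+1}$ and non-positive outside $A_{i+1}^i$. Then $(f,\chi)$ lies in $W^\sharp$ outside the cubes $1.05Q$ of colour $i+1$. Inside them its distance to $W^\sharp$ is $O(\rho^\infty)$.

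For each such $Q$ the chart identifies $H\cap Q^*$ with an open subset of $\R^{n-1}$. Take the distance to the complement of this subset as the gauge. It is comparable to $\rho$ on $1.05Q$. So theorem \ref{Thm.main}, in dimension $n-1$, corrects $(f,\chi)$ into $W^\sharp$, uniformly in $Q$. The changes extend by zero, and they have disjoint supports. The corrected $\chi$ is positive on $A_{i+1}^{i+1}$, so now $f(A_{i+1}^{i+1})\subset W$. After $J$ steps we get $f(H)\subset W$.

\step2 Let $\Psi(x,t)$, for $x\in H$ and $|t|\le1$, be the flow of $\nabla g/|\nabla g|^2$ from $x$, at time $\lambda(x)^2t$. Thus $g(\Psi(x,t))=\lambda(x)^2t$. The map $\Psi$ is a tame diffeomorphism onto a tube around $H$, with tame inverse. The part $|t|\le\frac13$ of this tube contains $\{|g|<\rho^3\}$.

Fix $K$ and put $K_1=2K+2$. Let $P_x(t)$ be the Taylor polynomial in $t$ of $y(\Psi(x,t))$, of degree $K_1$. The $t$-derivatives of $y\circ\Psi$ are $O(\rho)$, so the remainder is at most $|t|^{K_1}$. Let $W$ be the set of polynomial maps $P$ of degree $\le K_1$, with coefficients in a large closed ball, such that the $g$-component of $P(0)$ is zero and
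\[
\dist(P(t),X)\le|t|^{K_1}\quad\text{for }|t|\le1 .
\]
This set is compact and definable. The polynomial $P_x$ satisfies its conditions up to an error $O(\rho^\infty)$. By (\L1), $\dist(P_x,W)=O(\rho^\infty)$. Step 1 gives a correction $P'_x\in W$. At $\Psi(x,t)$ put $y'=y+\theta(t)(P'_x-P_x)(t)$, where $\theta$ is a bump function in $(-1,1)$, equal to $1$ on $[-\frac13,\frac13]$. Outside the tube put $y'=y$.

This is a correction, so $\dist(y',X)=O(\rho^\infty)$. That gives the claim where $|g'|\ge\rho^6$. The other points have $|t|\le\frac13$. There $\dist(y',X)\le2|t|^{K_1}$. Also $|g'|\ge\frac12\lambda^2|t|$, because $g'$ vanishes on $H$. Thus $|t|\le|g'|^{1/2}$ and $\dist(y',X)\le|g'|^K$. Now diagonalize in $K$.
\end{proof}

The transversality assumption can be achieved by a perturbation. We use the colour-by-colour form of the quantitative Sard argument, as in \cite{Do}.

\begin{Lemma}\label{Lem.Sard}
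For a tame function $g$ and any $K$ there is a tame function $\tau$ such that $|D^j\tau|\le\rho^K$ for $j\le K$, and $|g+\tau|+|\nabla(g+\tau)|\ge\rho^a$ for some $a$.
\end{Lemma}
\begin{proof}
For each cube $Q$ of the current colour add to $g$ the function $\chi_Q\cdot(\alpha+\beta\cdot(x-x_Q))$. Here $\chi_Q$ is a standard bump function in $Q^*$, equal to $1$ on $Q$, and $|(\alpha,\beta)|\le\ell_Q^b$. Take $b$ so large that the required upper bounds hold and the lower bounds on the earlier colours are at most halved.

Suppose the $1$-jet of the new function is smaller than $\eta$ at a point of $Q$. Then $(\alpha,\beta)$ is within $C\eta$ of the image of $Q$ under
$x\mapsto(\nabla g\cdot(x-x_Q)-g,\ -\nabla g)\in\R^{n+1}$.
This map is $\ell_Q^{-a_1}$-Lipschitz, for some $a_1$. So such $(\alpha,\beta)$ fill a volume of at most $C\eta\,\ell_Q^{-na_1}$. They can be avoided if $\eta$ is a large fixed power of $\ell_Q$.
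\end{proof}

\subsection{Lowering the order of the jet}\label{Sec.descent}
\begin{Proposition}\label{Prop.generic}
Let $X\subset\R^m\times\R^q$ be compact and definable. There is a sequence of closed, nowhere dense definable sets $\Sigma_M\subset\R^m$ with the following property. Suppose $y=(s,v)$ is tame, $\dist(y,X)=O(\rho^\infty)$, and $\dist(s,\Sigma_M)\ge\rho$ for each $M$. Then $y$ has a correction $y'=(s',v')$ with $\dist(y',X)\le|v'|^M$ for every $M$.
\end{Proposition}
\begin{proof}
Take all the sets of proposition \ref{Prop.cutoff}, for all $K$. By \S\ref{Sec.gauge}.iii that proposition applies. By diagonalization it is enough to correct $Y(x,0)$, where $Y$ is tame and satisfies \eqref{Eq.jetbound} for some fixed $d$.

List the functions $\partial_u^\alpha V_i(x,0)$, $|\alpha|\le d$, as $g_1,\dots,g_r$, with $|\alpha|$ non-decreasing. Put $\omega_j=|g_1|+\dots+|g_j|$. Consider the condition, for a constant $0<\kappa\le\frac14$,
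\begin{equation}\tag{$R_j$}
\dist(Y(x,u),X)\le\min(\rho,\omega_j)^M+|u|^M\quad\text{for $|u|<\kappa$ and every $M$.}
\end{equation}
We have $(R_r)$, and $(R_q)$ at $u=0$ gives the claim. Assume $(R_j)$, with $j>q$. We find a correction of $Y$ that satisfies $(R_{j-1})$, with $\kappa$ halved. We use freely that $(A+B)^{2M}\le A^M+B^M$ for $0\le A,B\le\frac14$.

\step1 (Transversality.) There are $i<j$, an index $l$, and a $u$-derivative $\gamma(x,u)$ of a component of $V$, such that $g_i=\gamma(x,0)$ and $g_j=\partial_{u_l}\gamma(x,0)$. For a large $a$ the function $\sigma=\rho^a\min(1,|g_j|)$ is a gauge. As $\min(\rho,|g_j|)^{a+1}\le\sigma$, condition $(R_j)$ gives
\begin{equation}\label{Eq.three}
\dist(Y(x,u),X)\le\min(\rho,\omega_{j-1})^M+\sigma^M+|u|^M\quad\text{for every }M.
\end{equation}
Where $\sigma=0$ this is $(R_{j-1})$. We change $Y$ only where $\sigma>0$.

Fix $K$. Apply lemma \ref{Lem.Sard} to $g_i$, with the gauge $\sigma$ and an order much larger than $K$. Denote the perturbation by $\tau_0$. Since $|g_j|\ge\sigma$, the implicit function theorem solves
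\[
\gamma(x,\tau(x)e_l)=g_i(x)+\tau_0(x)
\]
for a $\sigma$-tame function $\tau$. Its derivatives up to order $K$ are bounded by as high a power of $\sigma$ as we wish. Replace $Y(x,u)$ by $Y(x,u+\tau(x)e_l)$. This changes the derivatives of $Y$ of order $\le K$ by at most $\sigma^{K+2}$, and $\omega_{j-1}$ by at most $\sigma$. So \eqref{Eq.three} persists. The new $Y$ is $\sigma$-tame, its $u$-derivatives are still bounded by powers of $1/\rho$, and $|g_i|+|\nabla g_i|$ is bounded below by a power of $\sigma$.

\step2 (Correction of the Taylor polynomial.) Put $K_1=\max(d,2K+2)$. Let $\mu$ be a fixed power of $\lambda$, so high that the $u$-derivatives of $Y(x,\mu u)$ of orders $1,\dots,K_1+1$ are at most $\rho$. Let $P_x(u)$ be the Taylor polynomial in $u$ of $Y(x,\mu u)$, of degree $K_1$.

For a polynomial map $P(u)$ let $\omega(P)$ be the sum of the absolute values of those derivatives at $0$ that correspond to $g_1,\dots,g_{j-1}$. Thus $\mu^d\omega_{j-1}\le\omega(P_x)\le\omega_{j-1}$. Let $W$ be the compact definable set of all $P$ of degree $\le K_1$, with coefficients in a large closed ball, such that
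\[
\dist(P(u),X)\le\omega(P)^{K_1}+|u|^{K_1}\quad\text{for }|u|\le1.
\]
By \eqref{Eq.three}, $P_x$ satisfies this inequality up to $O(\sigma^\infty)$. By (\L1), $\dist(P_x,W)=O(\sigma^\infty)$.

Apply lemma \ref{Lem.hyper} to the map $x\mapsto P_x$, the set $W$, the gauge $\sigma$, and the coefficient that corresponds to $g_i$. We get a correction $P'_x$. Its distance to $W$ is $O(\sigma^\infty)$, and is at most $\omega(P'_x)^M$ for every $M$. Comparing with a nearest point of $W$ we get
$\dist(P'_x(u),X)\le C\omega(P_x')^{K_1}+|u|^{K_1}$.

Put $Y'(x,u)=Y(x,u)+(P'_x-P_x)(u/\mu)$. This change is $\sigma$-negligible. Let $\omega'$ be the function $\omega_{j-1}$ of $Y'$. Then
\begin{align*}
\dist(Y',X)&\le C\big((\omega')^{K_1}+|u/\mu|^{K_1}\big)&&\text{for }|u|\le\mu,\\
\dist(Y',X)&\le\rho^M+|u|^M&&\text{for $|u|<\kappa/2$ and every $M$.}
\end{align*}
Use the first bound if both $\omega'$ and $|u|$ are at most $\mu^2$, and the second bound otherwise. In both cases $\dist(Y',X)\le\min(\rho,\omega')^K+|u|^K$. Diagonalization in $K$ gives a correction of the original $Y$ that satisfies $(R_{j-1})$.
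\end{proof}

\subsection{Proof of theorem \ref{Thm.main}}\label{Sec.end}
Let $X,y$ be as in $(E_n)$. We prove, for each closed definable subset $A\subseteq X$:
\begin{equation}\label{Eq.claim}
\text{$y$ has a correction $y'$ with $\dist(y',X)\le\dist(y',A)^K$ for every $K$.}
\end{equation}
For $A=X$ this is $(E_n)$. For $A=\varnothing$ it is trivial. We use induction on $m=\dim A$. By diagonalization it is enough to treat one fixed $K\ge1$.

\step1 (The exceptional sets.) Split $A=A_0\sqcup A_1\sqcup\dots\sqcup A_t$, where $A_0$ is closed, of dimension $<m$, and each other $A_i$ is open in $A$. We can assume that, after a permutation of coordinates, $A_i$ is the graph of a definable analytic map $\phi_i:U_i\to\R^q$, with $U_i\subset\R^m$ open. Put $\Psi_i(s,v)=(s,v-\phi_i(s))$ and
\[
X'=\{z:\ \dist(z,X)\le\min(1,\dist(z,A))^{2K}\},\qquad X_i=\overline{\Psi_i\big(X'\cap(U_i\times\R^q)\big)} .
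\]
Proposition \ref{Prop.generic}, for $X_i$, gives sets $\Sigma_{i,M}$. We can assume that they increase with $M$ and contain $\partial U_i$. Let $B_M$ be the union of $A_0$ and the graphs of the $\phi_i$ over $U_i\cap\Sigma_{i,M}$. It is closed, of dimension $<m$.

Apply \eqref{Eq.claim} to $B_M$ and diagonalize. After a correction we have
\[
\dist(y,X)\le\big(\rho\cdot\min(1,\dist(y,B_M))\big)^M,\qquad M=M(\nu)\to\infty.
\]
By \S\ref{Sec.gauge}.iv and iii there is a gauge $r\le\rho$ such that $y$ is $r$-slow, $\dist(y,X)=O(r^\infty)$ on all of $\Omega$, and $\dist(y,B_M)\ge r^\ep$ for all $M$ and $\ep>0$.

\step2 (The generic points.) For $i\ge1$ put $\Omega_i=\{x:\dist(y(x),A_i)<r(x)\}$. Apply (\L2) on $A_i\setminus B_M$ and on $U_i$. On $\Omega_i$ we get, for all $M$ and $\ep>0$,
\[
\dist(y,A\setminus A_i)\ge r^\ep,\qquad \dist(s,\Sigma_{i,M})\ge r^\ep,
\]
and each derivative of $\phi_i$ is at most $r^{-\ep}$ within distance $3r$ of $s$. In particular the sets $\Omega_i$ are disjoint.

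For a large $a$ the function $r_i=r^a\max(0,r-\dist(y,A_i))$ is a gauge, positive exactly on $\Omega_i$. The map $\Psi_i(y)$ is $r_i$-tame, and $\dist(\Psi_i(y),X_i)=O(r_i^\infty)$. Indeed, where $\dist(y,A)\ge r/2$ we have $y\in X'$, and elsewhere on $\Omega_i$ we have $r_i\ge r^{a+2}$.

Proposition \ref{Prop.generic} gives a correction $(s',v')$ of $\Psi_i(y)$. Put $y'=\Psi_i^{-1}(s',v')$ on $\Omega_i$, and $y'=y$ outside these sets. This is a correction of $y$.

Outside the sets $\Omega_i$ we have $\dist(y,A)\ge r$, so \eqref{Eq.claim} holds there. On $\Omega_i$ put $\delta=\dist(y',A)\le2r$. Then $|v'|\le\delta/r$. The distance from $(s',v')$ to $X_i$ is $O(r^\infty)$, and is at most $|v'|^M$ for every $M$. Hence $\dist(y',X')\le\delta^{2K}$, and
\[
\dist(y',X)\le\delta^{2K}+(2\delta)^{2K}\le\delta^K .
\]
This proves \eqref{Eq.claim}, and with it the theorem. \qed

\section{Applications and examples}
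\subsection{Whitney extension theorem with subanalytic constraints}
\begin{Theorem}\label{Thm.Whitney}
Let $X\subset\R^n\times\R^p$ be compact and subanalytic, and let $k\ge1$. There is $N$, and for each $B\ge1$ there is $\delta>0$, with the following property. Let $Z\subset\R^n$ be any non-empty compact set. Suppose $y\in C^N(\R^n,\R^p)$ satisfies $\|y\|_{C^N}\le B$ and
\[
\dist\big((x,y(x)),X\big)\le B\cdot\dist(x,Z)^N\quad\text{for }\dist(x,Z)\le1/B.
\]
Then there is $\tilde y\in C^k(\R^n,\R^p)$, with the same $k$-jet as $y$ on $Z$, such that $\|\tilde y-y\|_{C^k}\le1$ and $(x,\tilde y(x))\in X$ whenever $\dist(x,Z)<\delta$.
\end{Theorem}
\begin{proof}
Fix a compactly supported smooth map $\Theta$ of $\R^n\times\R^p$ to itself, equal to the identity near $X$. Form $X^\sharp$ with a ball that contains the image of $\Theta$. Let $N_0$ be given by theorem \ref{Thm.main}, for $X^\sharp$ and the order $k+2$. Put $N=N_0(N_0+1)+1$.

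Take $\chi:\R^n\to[-1,1]$, equal to $1$ where $\dist(x,Z)\le2\delta$ and to $-1$ where $\dist(x,Z)\ge3\delta$, with $|D^j\chi|\le C_j\delta^{-j}$. Put $\rho=\min(\dist(x,Z),\delta)^{N_0+1}$. If $\delta$ is small in terms of $X,k,B$, then theorem \ref{Thm.main} applies to $x\mapsto(\Theta(x,y(x)),\chi(x))$.

Let $(\xi,\eta)$ be the resulting change of the first $n+p$ components. Extended by zero, it is $C^k$ on $\R^n$, has zero $k$-jet on $Z$, and has norm at most $\delta$. Where $\dist(x,Z)\le2\delta$ we have $(x+\xi,y+\eta)\in X$. The map $x\mapsto x+\xi(x)$ is a $C^k$-diffeomorphism of $\R^n$. Define $\tilde y$ by $\tilde y(x+\xi(x))=y(x)+\eta(x)$. As $y$ is bounded in $C^{k+1}$, we have $\|\tilde y-y\|_{C^k}\le1$ for small $\delta$.
\end{proof}

\begin{Corollary}\label{Cor.analytic}
Every formal solution of an analytic system $F(x,y)=0$, along any compact set $Z\subset\R^n$, lifts to $C^k$ for every finite $k$.
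\end{Corollary}
\begin{proof}
Take a compactly supported representative $y$. Let $X$ be the intersection of $F^{-1}(0)$ with a compact subanalytic neighbourhood of the graph of $y|_Z$. By (\L1), $\dist((x,y(x)),X)=O(\dist(x,Z)^N)$ for every $N$.
\end{proof}

\begin{Example}
\begin{enumerate}[\bf i.]
\item Suppose the commutators of some smooth matrix functions are flat on $Z$. Then, for any $k$, there are commuting $C^k$-matrix functions near $Z$ with the same $k$-jets on $Z$. The same holds for nilpotency, for upper bounds on the rank, and for the equation $d^2=0$ of a complex of matrices. The Jordan types and the ranks may jump along arbitrary subsets of $Z$.
\item The number $N$ must depend on $X$. The function $y=0$ satisfies $y^2=x^{2l+1}$ to order $2l$ at $0\in\R$, but there is no solution near $0$.
\item The formal solution of \S\ref{Sec.counter} lifts, near $z_0$, to every $C^k$ with $k<\infty$, but not to $C^\infty$. When $Z$ is a half-space we get a smooth map from $Z$ to a real algebraic set that has no smooth extension, with values in that set, across the boundary point $z_0$.
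\end{enumerate}
\end{Example}

\subsection{General filtrations and the inversion of the Taylor map}
\begin{Corollary}
Let $n\ge3$, let $\cU\subseteq\R^n$ be open and connected, and let $Z\subsetneq\cU$ be closed and not discrete.
\begin{enumerate}[1.]
\item Let $I_\bullet$ be a filtration of $C^\infty(\cU)$. Suppose each $I_j$ contains a function with zero set $Z$, and $\cap I_j$ consists of functions flat on $Z$. Then $F_n(y)=0$ has a solution in the $I_\bullet$-completion that is the image of a smooth map, but not of a smooth solution.
\item The Taylor map, from the smooth germs along $Z$ to the Whitney jets on $Z$, has no right inverse that is a homomorphism of unital rings.
\end{enumerate}
\end{Corollary}
Part 1 applies to the powers of any finitely generated ideal with zero set $Z$. In contrast to part 2, a multiplicative right inverse exists when $Z$ is a point, \cite{vdP}.
\begin{proof}
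1. Let $\tau_i\in I_i$ have zero set $Z$. In \S\ref{Sec.counter} choose $\eta_j$ so small that $F_n(y)/\tau_i$ has $C^j$-norm below $2^{-j}$ on $B_j'$, for all $i\le j$. Then each $F_n(y)/\tau_i$ extends smoothly by zero, so $F_n(y)\in\cap I_i$. A smooth solution with the same image in the completion would have the same jets as $y$ on $Z$.

2. Such a homomorphism would lift every formal solution of $F_n(y)=0$.
\end{proof}

\section{An equation solvable in every $C^k$ but not in $C^\infty$}
\begin{Theorem}\label{Thm.gap}
There is a polynomial equation $F(x_1,x_2,t;y)=0$, with integer coefficients, that has a $C^k$-solution $y:\R^3\to\R^p$ for every finite $k$, but has no $C^\infty$-solution on any neighbourhood of the segment $\{x_1=x_2=0,\ -1\le t\le2\}$.
\end{Theorem}
\begin{proof}
We construct a system, and take the sum of squares of its equations. The system lets the order of a primitive solution grow along the segment, but a smooth solution can never make it infinite.

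\step1 (Raising the order.) For a solution $C$ of \eqref{Eq.quadrics} put
\[
\Phi(C)_i=C_i\cdot c_i^{(3)}(\xi_1C_1^2,\ \xi_2C_2^2).
\]
Here $c^{(3)}$ has rational coefficients: each $c_i^2$ is rational, and $c_i(1,0)\in\{\pm1,\pm3\}$. The vector $\Phi(C)$ again solves \eqref{Eq.quadrics}. Its pair $(\xi_1\Phi_1^2,\xi_2\Phi_2^2)$ is the image of $(\xi_1C_1^2,\xi_2C_2^2)$ under the map $(A,B)$ of lemma \ref{Lem.integers}, for $m=3$. This homogeneous map vanishes only at $0\in\mathbb C^2$. So it commutes with taking initial forms, and preserves their common zeros. Hence $\Phi(C)$ is primitive if and only if $C$ is.

For a pair $R=(C,C')$ apply $\Phi$ to both members, with $e=1$ and $e=2$ respectively. Let $R_0$ have all its entries equal to $1$, and put $R_{i+1}=\Phi(R_i)$. Then $R_i=(c(x_1,x_2),c(x_1^2,x_2))$, for a form $c$ of degree $D_i=(9^i-1)/2$ with $c_1(1,0)=1$. So $R_i$ solves $\mathcal L$, with polynomial $w_1,w_2$.

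\step2 (The system.) We write ``$G=0$ where $f>0$'' for the equation $(f+h^2)G=0$, with a new unknown $h$. It does force $G=0$ where $f>0$. Take two copies $R,\tilde R$ of the unknowns $(C,C')$, each with its own $w_1,w_2$. Take unknowns $\alpha,\beta$ with $\alpha^2+\beta^2=1$. Impose:
\begin{align*}
&R\text{ solves }\mathcal L\ \text{ where }\alpha>-\tfrac12, &&\tilde R\text{ solves }\mathcal L\ \text{ where }\alpha<\tfrac12,\\
&\tilde R=\Phi(R)\ \text{ where }\beta>\tfrac12, &&R=\Phi(\tilde R)\ \text{ where }\beta<-\tfrac12,\\
&\alpha=1,\ R=R_0\ \text{ where }t<0, &&R=\tilde R=0\ \text{ where }t>1.
\end{align*}

\step3 (No smooth solution.) Expand a smooth solution in $x_1,x_2$, at the points of the segment. Consider the set of $t$ at which either $\alpha\ge0$ and $R$ is primitive, or $\alpha\le0$ and $\tilde R$ is primitive. By lemma \ref{Lem.rigid}, the primitivity of $R$ is locally constant where $\alpha>-\frac12$, and that of $\tilde R$ is locally constant where $\alpha<\frac12$. Where $|\alpha|<\frac12$ we have $|\beta|>\frac12$, so the two are equivalent by Step 1. Thus our set is open and closed. It contains $t=-1$ but not $t=2$, a contradiction.

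\step4 ($C^k$-solutions.) Choose $M$ with $D:=D_{2M}\ge k+2$. Put $(\alpha,\beta)=(\cos\vartheta,\sin\vartheta)$. Here $\vartheta(t)$ is smooth and non-decreasing, equals $0$ for $t\le\frac14$, and equals $2\pi M$ for $t\ge\frac12$. Start with $R=R_0$ and $\tilde R=R_1$.

While $\vartheta$ is within $\pi/12$ of an odd multiple of $\pi$, no condition on $R$ is active. There interpolate smoothly from $R_{i-1}$ to $R_{i+1}$, where $\tilde R=R_i$. Near the even multiples, strictly between $0$ and $2\pi M$, advance $\tilde R$ in the same way. At $t=\frac12$ we have $R=R_{2M}=(C,C')$, and the only active condition is that $R$ solves $\mathcal L$.

Let $\chi(t)$ be smooth, equal to $1$ for $t\le\frac12$ and to $0$ for $t\ge\frac34$. Multiply $\tilde R$ and $C$ by $\chi$, and multiply $C'$ by
\[
\chi'=\frac{\chi^2x_1^2+\chi x_2^2}{x_1^2+x_2^2}.
\]
As $C'$ vanishes to order $D$ on the $t$-axis, $\chi'C'$ is of class $C^{D-1}$. Equations \eqref{Eq.quadrics} persist. We have $\chi'=\chi$ on $x_1=0$, and $\chi'=\chi^2$ on $x_2=0$. So \eqref{Eq.lock} holds with $w_1,w_2$ of class $C^{D-2}$.

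For each condition ``$G=0$ where $f>0$'', the function $f$ now depends only on $t$. Moreover, $G$ vanishes outside a closed set of values of $t$ on which $f<0$. Take a smooth $h(t)$ that equals $\sqrt{-f}$ on this set. This completes a $C^k$-solution on $\R^3$.
\end{proof}

\begin{thebibliography}{BCM}
\bibitem[Ar]{Ar} M. Artin, {\em On the solutions of analytic equations}, Invent. Math. 5 (1968).
\bibitem[BBK]{BBK} G. Belitskii, A. F. Boix, D. Kerner, {\em Approximation results of Artin--Tougeron-type for general filtrations and for $C^r$-equations}, arXiv:1907.09736.
\bibitem[BK]{BK} G. Belitskii, D. Kerner, {\em Surjectivity of the completion map for rings of $C^\infty$-functions}, arXiv:1907.10053.
\bibitem[BC]{BC} E. Bierstone, J.-B. Campesato, {\em $C^m$ solutions of semialgebraic equations on curves}, arXiv:2610.07210.
\bibitem[BCM]{BCM} E. Bierstone, J.-B. Campesato, P. D. Milman, {\em $C^m$ solutions of semialgebraic or definable equations}, Adv. Math. 385 (2021).
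\bibitem[BN]{BN} G. Binyamini, D. Novikov, {\em The Yomdin--Gromov algebraic lemma revisited}, arXiv:2009.02082.
\bibitem[CF]{CF} A. Carbone, J. F. Fernando, {\em Nash approximation of differentiable semialgebraic maps}, arXiv:2601.13164.
\bibitem[De]{De} J. Denef, {\em The Diophantine problem for polynomial rings and fields of rational functions}, Trans. Amer. Math. Soc. 242 (1978).
\bibitem[Do]{Do} S. K. Donaldson, {\em Symplectic submanifolds and almost-complex geometry}, J. Differential Geom. 44 (1996).
\bibitem[vdD]{vdD} L. van den Dries, {\em Tame topology and o-minimal structures}, Cambridge University Press, 1998.
\bibitem[DM]{DM} L. van den Dries, C. Miller, {\em Geometric categories and o-minimal structures}, Duke Math. J. 84 (1996).
\bibitem[FIL]{FIL} C. Fefferman, A. Israel, G. K. Luli, {\em Finiteness principles for smooth selection}, Geom. Funct. Anal. 26 (2016).
\bibitem[FL]{FL} C. Fefferman, G. K. Luli, {\em The Brenner--Hochster--Koll\'ar and Whitney problems for vector-valued functions and jets}, Rev. Mat. Iberoam. 30 (2014).
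\bibitem[Ma]{Ma} B. Malgrange, {\em Ideals of differentiable functions}, Oxford University Press, 1966.
\bibitem[PW]{PW} J. Pila, A. J. Wilkie, {\em The rational points of a definable set}, Duke Math. J. 133 (2006).
\bibitem[vdP]{vdP} M. van der Put, {\em Some properties of the ring of germs of $C^\infty$-functions}, Compositio Math. 34 (1977).
\bibitem[Te]{Te} B. Teissier, {\em Some resonances of \L ojasiewicz inequalities}, arXiv:1203.0480.
\bibitem[To]{To} J.-C. Tougeron, {\em Solutions d'un syst\`eme d'\'equations analytiques r\'eelles et applications}, Ann. Inst. Fourier 26 (1976).
\bibitem[Wa]{Wa} J. J. Wavrik, {\em A theorem on solutions of analytic equations with applications to deformations of complex structures}, Math. Ann. 216 (1975).
\bibitem[Wh]{Wh} H. Whitney, {\em Analytic extensions of differentiable functions defined in closed sets}, Trans. Amer. Math. Soc. 36 (1934).
\end{thebibliography}
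\end{document}
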